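\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qP}{$q$-P$_{\rm III}$}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}

\title{On a $q$-Difference Painlev\'e III Equation:\\
Classification of Classical Solutions\\ and Independence of Transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $q$-Painlev\'e III equation of surface type $A_5^{(1)}$ is studied for all
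values of its parameters, $q$ not being a root of unity. The two known
families of Riccati type and the known rational solutions are shown to
exhaust its classical solutions. The remaining solutions, together with
their derivatives of every order, are shown to be algebraically independent
unless they are related by B\"acklund transformations.
\end{abstract}

\section{Introduction}

To regard the solutions of a Painlev\'e equation as new special functions, one
needs a list of its classical solutions and a proof that the list is
complete. For the Painlev\'e III equation this was achieved by
Murata~\cite{Mur} and by Umemura and Watanabe~\cite{UW}. The next question is
which algebraic relations hold among the remaining solutions. It has been
answered for P$_{\rm I}$~\cite{KNis}, for single equations with generic
parameters~\cite{NP}, and recently for the whole family
P$_{\rm II}$~\cite{EN}.

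For the discrete Painlev\'e equations in Sakai's classification~\cite{Sak},
many particular solutions have been constructed, but much less is known about
completeness. We take up this problem for the $q$-difference Painlev\'e III
equation (\qP),
\begin{equation}\label{qP3}
 \overline{y}=\frac{\kappa}{xy}\,\frac{1+tx}{t+x},\qquad
 \underline{x}=\frac{\kappa}{xy}\,\frac{b+ty}{t+by},
\end{equation}
where $\overline{y}=y(qt)$ and $\underline{x}=x(t/q)$. The parameters
$b,\kappa\in\C^\times$ are arbitrary, and $q\in\C^\times$ is assumed throughout
not to be a root of unity. In the notation of Kajiwara and Kimura~\cite{KK} we
have $x=f_0$, $y=f_1$, $t=a_0q^n$, $b=a_0a_1q^\nu$ and $\kappa=q^{2N+1}c^2$. They
found two families of solutions of Riccati type, with determinant formulas.
Kajiwara~\cite{Kaj} then found a family of rational solutions.

We prove the converse of these constructions and determine the relations
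among all the other solutions. The results are as follows:
\begin{itemize}
\itemsep0mm
\item Every solution of transcendence degree one, over any difference field
 containing $\C(t)$, belongs to one of the two families of Riccati type. These
 exist exactly for $b^2\in q^{2\Z}$ and for $\kappa\in q^{2\Z+1}$, respectively
 (Theorem~\ref{thm:ric}).
\item Algebraic solutions exist exactly for $\kappa\in q^{2\Z}$. There are then
 four of them, all rational (Theorem~\ref{thm:alg}).
\item No other solution can be reached by successively solving linear
 difference equations and first order algebraic difference equations
 (Corollary~\ref{cor:irr}).
\item Let $(x_1,y_1),\dots,(x_n,y_n)$ be solutions outside these lists, possibly
 with different parameters. Unless two of them are related by a B\"acklund
 transformation, the $x_i$, $y_i$ and all their derivatives are algebraically
 independent over $\C(t)$ (Theorem~\ref{thm:ind}). In particular, none of
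 these functions satisfies an algebraic differential equation.
\end{itemize}

Section~2 collects the geometry of the space of initial conditions. The
classical solutions are classified in Section~3, and the independence theorem
is proved in Section~4. Three lemmas on surfaces are deferred to Appendix~A.

\begin{remark}
1. The Riccati type solutions of \qP{} and their $\tau$ functions were
developed further in \cite{KNT,Nak}. Irreducibility has been proved for more
degenerate $q$-Painlev\'e equations, of types $A_7^{(1)}$ and $A_6^{(1)}$, by
S.~Nishioka and by Nakazono and Nishioka \cite{Nis09,Nis12,NN}. Casale and
Davy~\cite{CD} study the Galois groupoid of a discrete Painlev\'e II equation
through its continuous limit. Differential transcendence is well studied for
linear and Riccati difference equations~\cite{HS,Nis18}. We know of no earlier
classification for (\ref{qP3}), and of no result like Theorem~\ref{thm:ind}
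for any discrete Painlev\'e equation.

2. Several ideas used below come from elsewhere. The reduction of
irreducibility to invariant curves follows Umemura's method (see \cite{UW}),
and the link between Riccati solutions and $(-2)$-curves appears in
\cite{Sak,ST}. Section~4.2 parallels the differential theory of
\cite{KNis,EN}, and its double cover is in the spirit of the folding
transformations of~\cite{BS}. The plan of showing that a Galois group is large
by excluding a short list of geometric structures is taken from the work on
Malgrange's groupoid \cite{Cas,CL}.
\end{remark}

\section{Space of initial conditions}

\subsection{Solutions and B\"acklund transformations}

Put $K=\C(t)$. We fix an algebraically closed field $\cU\supset K$ with a
$\C$-automorphism $\sigma$ such that $\sigma(t)=qt$. For example, $\cU$ may be
the algebraic closure of $\C((t))$, or of the field of meromorphic functions
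of $\log t$. A \emph{solution} is a pair $p=(x,y)$ in $\cU$ satisfying
(\ref{qP3}), with nonzero denominators, $\overline y=\sigma(y)$ and
$\underline x=\sigma^{-1}(x)$. Solutions thus lie in a field; sequences which
interlace several different functions are not considered.

By a \emph{difference field} we mean a field $K\subset L\subset\cU$ with
$\sigma(L)=L$. Then $L(p)$ and the algebraic closure $\overline L$ are also
difference fields. We write $\td(p/L)$ for the transcendence degree of $L(p)$
over $L$.

We introduce the symmetric variables
\[
 (f_0,f_1,f_2)=(x,y,\kappa/xy),\qquad (a_0,a_1,a_2)=(t,b/t,q/b),
\]
with indices in $\Z/3\Z$, and recall the following transformations from
\cite{KNY,KK}. Variables $a_j$, $f_j$ that are not shown are fixed.
\begin{gather*}
 s_i:\ a_i\mapsto a_i^{-1},\quad a_{i\pm1}\mapsto a_{i\pm1}a_i,\quad
 f_{i\pm1}\mapsto f_{i\pm1}\Bigl(\frac{a_i+f_i}{1+a_if_i}\Bigr)^{\pm1},\\
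 \pi:\ (a_j,f_j)\mapsto(a_{j+1},f_{j+1}),\qquad r:\ f_j\mapsto f_j^{-1},\\
 w_0:\ f_j\mapsto
 \frac{a_ja_{j+1}(a_{j-1}a_j+a_{j-1}f_j+f_{j-1}f_j)}
 {f_{j-1}(a_ja_{j+1}+a_jf_{j+1}+f_jf_{j+1})}.
\end{gather*}
The time evolution is $T_1=\pi s_2s_1$. It sends $t$ to $qt$, and $T_1(y)$ and
$T_1^{-1}(x)$ are the right hand sides of (\ref{qP3}). It commutes with
$T_2=s_1\pi s_2$, with $T_4=rw_0$, with $r$, and with the sign change
$\theta:(b,y)\mapsto(-b,-y)$. These four fix $t$ and act on the parameters by
\[
 T_2:\ b\mapsto qb,\qquad T_4:\ \kappa\mapsto q^2\kappa,\qquad
 r:\ \kappa\mapsto\kappa^{-1},\qquad \theta:\ b\mapsto-b.
\]
A \emph{B\"acklund transformation} will mean a composition of $T_2^{\pm1}$,
$T_4^{\pm1}$, $r$ and $\theta$. By applying one, we can always \emph{normalize}
the parameters so that
\begin{equation}\label{norm}
 b=q\ \text{ if } b^2\in q^{2\Z},\qquad \kappa=q\ \text{ if }\kappa\in q^{2\Z+1}.
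\end{equation}

\subsection{The surface and its period map}

We describe Sakai's surface~\cite{Sak} in the form that we need, over an
algebraically closed difference field $L$. The closure of the torus
$f_0f_1f_2=\kappa$ in $(\PP^1)^3$ is a smooth surface. Its boundary is a
hexagon, formed alternately by the lines
\[
 D_i^+:\ (f_{i+1},f_{i+2})=(\infty,0),\qquad
 D_i^-:\ (f_{i+1},f_{i+2})=(0,\infty).
\]
Let $X=X(b,\kappa)$ be its blow-up at the six points $f_i=-a_i^{\pm1}$ of
$D_i^\pm$, and let $E_i^\pm$ be the exceptional curves. We keep the names
$D_i^\pm$ for the strict transforms. They form a cycle $D$ of $(-2)$-curves,
and $\omega=dx\wedge dy/xy$ has divisor $-D$. When the cyclic order matters, we
denote the components of $D$ by $\Delta_j$ $(j\in\Z/6\Z)$.

Let $Q\subset\Pic X$ be the lattice of classes orthogonal to every component
of $D$. Denote by $H_i$ the class of a fibre of $f_i$, and by $\ell$ the
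pull-back of a line under $[1:y:xy]:X\to\PP^2$. Put
\[
 \alpha_i=H_i-E_i^+-E_i^-,\qquad \beta=\ell-E_0^+-E_1^+-E_2^+,\qquad \delta=[D].
\]
For $\lambda\in Q$, the line bundle $\cO(\lambda)|_D$ is trivial on each
component. It is therefore determined by its monodromy
$\chi(\lambda)\in L^\times$ around the hexagon, which is called the
\emph{period} of $\lambda$.

\begin{lemma}\label{lem:Q}
The classes $\alpha_0,\alpha_1,\alpha_2,\beta$ form a basis of $Q$, and
$\delta=\alpha_0+\alpha_1+\alpha_2$. For $\lambda=\sum n_i\alpha_i+k\beta$ we have
\begin{gather}
 -\lambda^2=(n_0-n_1)^2+(n_1-n_2)^2+(n_2-n_0)^2+2k^2,\label{form}\\
 \chi(\lambda)=a_0^{2n_0}a_1^{2n_1}a_2^{2n_2}(q/\kappa)^k.\label{period}
\end{gather}
\end{lemma}

\begin{proof}
The curves $D_i^\pm$, $E_i^\pm$ generate $\Pic X$, since their complement is a
torus. The relations are the divisors of the $f_i$, and
\begin{equation}\label{div}
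 \operatorname{div}f_i\equiv(E_{i+1}^+-E_{i+1}^-)-(E_{i+2}^+-E_{i+2}^-)
\end{equation}
modulo the components of $D$. Hence $\lambda\in Q$ is determined by the numbers
$\lambda\cdot E_i^\pm$, and $\lambda\cdot(E_i^+-E_i^-)$ does not depend on $i$.
This gives the basis and the expression for $\delta$. Equation~(\ref{form})
follows from $H_i^2=0$ and $H_i\cdot H_j=H_i\cdot\ell=\ell^2=1$ $(i\ne j)$.

The monodromy of a divisor $\sum m_PP$ on $D$, supported off the nodes, is
$\prod u(P)^{m_P}$, where $u=f_i^{\mp1}$ on $D_i^\pm$. Representing $H_i$ by a
general fibre gives $\chi(\alpha_i)=a_i^2$. We represent $\ell$ by the line
$xy+ty+b=0$, which meets $D_0^+$, $D_1^+$, $D_2^+$ at $f_0=-a_0$, $f_1=-a_1$,
$f_2=-\kappa/b$. This gives $\chi(\beta)=q/\kappa$.
\end{proof}

In particular $\chi(\delta)=q^2\neq1$, so $D$ is the only effective
anticanonical divisor.

For all values of the parameters, the transformations of Section~2.1 lift to
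isomorphisms between the corresponding surfaces~\cite{Sak}. Explicitly:
\begin{itemize}
\itemsep0mm
\item If $a_i^2\neq1$, then $s_i$ is the elementary transformation of the
 ruling $f_i$ at the two blown-up points on $D_i^\pm$. It acts on the Picard
 group as the reflection in $\alpha_i$.
\item If $\kappa\ne q$, then $w_0$ is the quadratic transformation of $\PP^2$
 centred at the three blown-up points on the $D_i^+$. It acts as the
 reflection in $\beta$.
\item In the excluded cases these two maps reduce to the identity or to a sign
 change, and act trivially on the Picard group, as does $\theta$.
\item $\pi$ rotates the $\alpha_i$ and fixes $\beta$, while $r$ fixes the
 $\alpha_i$ and sends $\beta$ to $\delta-\beta$.
\end{itemize}
Showing only the basis elements that move, we obtain
\begin{equation}\label{action}
\begin{aligned}
 &T_1^*:\ \alpha_0\mapsto\alpha_0+\delta,\quad \alpha_1\mapsto\alpha_1-\delta,\\
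 &T_2^*:\ \alpha_1\mapsto\alpha_1+\delta,\quad \alpha_2\mapsto\alpha_2-\delta
   &&\text{if } b^2\notin q^{2\Z},\\
 &T_4^*:\ \beta\mapsto\beta-\delta &&\text{if }\kappa\notin q^{2\Z+1}.
\end{aligned}
\end{equation}
The first line needs no condition, because both reflections in $T_1$ are taken
at values of $a_i$ that depend on $t$.

The solutions are exactly the $\cU$-points $p$ of $X\setminus D$ with
$T_1(p)=\sigma(p)$. Indeed, no such point lies on an exceptional curve. On
$E_1^\pm$ and $E_2^\pm$ exactly one of $y$, $T_1(y)$ takes a value in
$\{0,\infty\}$, and on $E_0^\pm$ the same is true of $x$, $T_1^{-1}(x)$. It
follows that B\"acklund transformations are bijections between the sets of
solutions.

Finally, let $T$ be the automorphism of the function field $L(X)$ which acts
as $\sigma$ on $L$ and as $T_1$ on the $f_i$. It defines a $\sigma$-semilinear
automorphism of $X$, which preserves $D$, $\omega$ and intersection numbers, and
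acts on $\Pic X$ as $T_1^*$. The Zariski closure over $L$ of any solution is
$T$-invariant. We call an irreducible curve \emph{periodic} if some power
$T^m$ $(m\ge1)$ preserves it.

\section{Classification of classical solutions}

\subsection{Solutions of Riccati type}

Substitution in (\ref{qP3}) gives the two reductions found in \cite{KK}:
\begin{align}
 b=q:&\qquad xy+\kappa=0,&& \overline x=\kappa\,\frac{t+x}{1+tx},\label{ric1}\\
 \kappa=q:&\qquad xy+ty+b=0,&& \overline x=\frac{b^2x}{q(1+tx)}-qt.\label{ric2}
\end{align}
These are $T$-invariant curves disjoint from $D$, of classes $\alpha_2$ and
$\beta$. Transporting the first by powers of $T_2$ and $\theta$, we get an
invariant curve $R_\alpha$ whenever $b^2\in q^{2\Z}$. Transporting the second by
powers of $T_4$, we get an invariant curve $R_\beta$ whenever
$\kappa\in q^{2\Z+1}$. Let $R$ be the union of those of the two curves that
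exist, and put $U=X\setminus(D\cup R)$.

A solution is \emph{of Riccati type} if it lies on $R$. These are the two
hierarchies treated by determinants in \cite[Section~3]{KK}.

\begin{theorem}\label{thm:ric}
Let $p$ be a solution of \qP{} and $L$ any difference field. If $\td(p/L)=1$,
then $p$ is of Riccati type. In particular, $b^2\in q^{2\Z}$ or
$\kappa\in q^{2\Z+1}$.
\end{theorem}

The Zariski closure of such a solution over $\overline L$ is an invariant
irreducible curve not contained in $D$. So Theorem~\ref{thm:ric} follows from
the next statement.

\begin{proposition}\label{prop:curves}
Over any algebraically closed difference field, the periodic curves of $X$ are
the components of $D\cup R$. In particular, each has intersection number zero
with $D$.
\end{proposition}

\begin{proof}
Let $C\not\subset D$ be preserved by $T^m$, and let $\lambda$ be its class. By
(\ref{action}),
\[
 \lambda\cdot\alpha_0=T^{m*}\lambda\cdot T^{m*}\alpha_0
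 =\lambda\cdot\alpha_0+m\,\lambda\cdot\delta .
\]
Hence $C\cdot D=0$, so $C$ is disjoint from $D$. This means that $\lambda\in Q$
and $\chi(\lambda)=1$.

By adjunction $\lambda^2\ge-2$. By (\ref{form}), $\lambda$ is therefore one of
$n\delta$, $\pm\alpha_i+n\delta$, $\pm\beta+n\delta$. The first case is
impossible, since $\chi(n\delta)=q^{2n}\neq1$ for $n\ne0$. The cases $i=0,1$ are
impossible because the period then depends on $t$.

If $\lambda=\pm\alpha_2+n\delta$, then $(q/b)^{\pm2}q^{2n}=1$. Thus
$b^2\in q^{2\Z}$, and $\lambda$ is determined up to sign. Only one sign can be
effective, and a class of negative square contains at most one irreducible
curve. So there is at most one periodic curve of this kind. The curve
$R_\alpha$ is of this kind, as B\"acklund transformations preserve the span of
the $\alpha_i$. Hence $C=R_\alpha$. In the same way, $\lambda=\pm\beta+n\delta$
gives $\kappa\in q^{2\Z+1}$ and $C=R_\beta$.
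\end{proof}

We call a solution \emph{classical} if it is of Riccati type or algebraic
over $K$. By Theorem~\ref{thm:ric}, $p$ is non-classical if and only if
$\td(p/K)=2$. In that case $\td(p/L)$ is $0$ or $2$ for every difference
field~$L$.

\begin{corollary}\label{cor:irr}
Let $L\subset L'$ be difference fields and $p$ a solution with $\td(p/L)=2$.
Assume that $L'/L$ has transcendence degree at most one, or that $L'=L(v)$ for
a vector $v$ with $\sigma(v)=Av+c$, $A\in GL_n(L)$, $c\in L^n$. Then
$\td(p/L')=2$. In particular, a non-classical solution lies in no tower of such
extensions of $K$.
\end{corollary}

\begin{proof}
In the first case $\td(p/L')\ge1$, hence $\td(p/L')=2$.

In the second case we may assume that $L$ is algebraically closed, and that
$c=0$ after adding a coordinate equal to $1$. Suppose that $p$ is algebraic
over $L(v)$. The fraction field of the $(n+1)$-st tensor power of $L(p,v)$
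over $L$ contains independent copies $(p_i,v_i)$, $0\le i\le n$, and we take its
algebraic closure as $\cU$. The $v_i$ are linearly dependent solutions of one
linear system, so they are dependent over the constants of $\sigma$. After
renumbering, $v_0=\sum_{i\ge1}c_iv_i$ with $\sigma(c_i)=c_i$.

Now $p_0$ has transcendence degree two over $L(v_1,\dots,v_n)$. By the first
case, this remains true when the $c_i$ are adjoined one at a time. But the
resulting field contains $v_0$, a contradiction.
\end{proof}

\subsection{Algebraic solutions}

For $\kappa=1$ and any $b$, equation~(\ref{qP3}) has the four constant solutions
$(\pm1,\pm1)$.

\begin{theorem}\label{thm:alg}
\qP{} has a solution algebraic over $\C(t)$ if and only if $\kappa=q^{2N}$ for
some $N\in\Z$. In that case there are exactly four such solutions. They are
rational, and are the images of $(\pm1,\pm1)$ under $T_4^N$.
\end{theorem}

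The image of $(1,1)$ is the solution given by a Jacobi--Trudi type formula
in~\cite{Kaj}. The other three are obtained from it by the sign changes
$(a_i,f_i)\mapsto(e_ia_i,e_if_i)$ with $e_i=\pm1$, $e_0e_1e_2=1$, which commute
with $T_4$. We first restrict the form of an algebraic solution.

\begin{lemma}\label{lem:alg}
Let $(x,y)$ be an algebraic solution.
\begin{enumerate}
\itemsep0mm
\item[\rm(i)] It is rational, it satisfies $x(\infty)^2=y(\infty)^2=\kappa$, and
 it is the only solution in $\C[[1/t]]$ with these constant terms.
\item[\rm(ii)] The orders of $x$ and $y$ at $t=0$ are $\xi$ and $-\xi$, with
 $\xi\in\{0,\pm1\}$.
\item[\rm(iii)] $(xy)(\infty)=q^d\,(xy)(0)$ for some $d\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch points of $K(x,y)/K$ form a finite set stable under $t\mapsto qt$, so
they lie in $\{0,\infty\}$. Hence $K(x,y)=\C(s)$ with $s^m=t$, and
$\sigma(s)=\rho s$ with $\rho^m=q$. We write (\ref{qP3}) as
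\begin{equation}\label{prod}
 y\overline y=\kappa\,\frac{1+1/(tx)}{1+x/t},\qquad
 x\underline x=\kappa\,\frac{1+b/(ty)}{1+by/t}.
\end{equation}

\emph{Behaviour at $s=0$.} Let $x$, $y$ be of order $t^\xi$, $t^\eta$. The first
equation of (\ref{prod}) gives
\[
 \eta=-\xi\ \ (|\xi|<1),\qquad \pm\eta\le-1\ \ (\xi=\pm1),\qquad
 2\eta=\mp1-\xi\ \ (\pm\xi>1).
\]
The second gives the same rules with $\xi$ and $\eta$ exchanged. If $|\xi|>1$,
then $2|\eta|=|\xi|+1$. So $|\eta|>1$ and $2|\xi|=|\eta|+1$, which forces
$|\xi|=1$, a contradiction. Thus $|\xi|,|\eta|\le1$, and then $\eta=-\xi$. In
particular $(xy)(0)$ is finite and nonzero.

\emph{Behaviour at $s_0\in\C^\times$.} Put $u_{2n}=\sigma^n(y)$ and
$u_{2n+1}=\sigma^n(x)$. Then
\[
 u_{j-1}u_ju_{j+1}=\kappa\,\frac{1+c_ju_j}{c_j+u_j},\qquad c_j\in\C^\times t .
\]
Let $o_j$ be the order of $u_j$ at $s_0$. Only finitely many $o_j$ are nonzero,
and $o_j\neq0$ implies $o_{j-1}+o_j+o_{j+1}=0$. So every maximal block of
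consecutive nonzero $o_j$ has the form $(o,-o)$, and $\sum_jo_j=0$. In other
words, $xy$ has as many zeros as poles on each orbit $\rho^{\Z}s_0$. Pairing
them, we obtain $(xy)(\infty)=\rho^d(xy)(0)$ with $d\in\Z$.

\emph{Behaviour at $s=\infty$.} Let $x$, $y$ be of order $t^{\xi'}$,
$t^{\eta'}$. We have just seen that $\eta'=-\xi'$. The first equation of
(\ref{prod}) gives
\[
 \eta'=0\ \ (|\xi'|<1),\qquad \pm\eta'\ge0\ \ (\xi'=\pm1),\qquad
 2\eta'=\pm1-\xi'\ \ (\pm\xi'>1).
\]
This is compatible with $\eta'=-\xi'$ only for $\xi'=\eta'=0$. Thus
$x=\sum_{k\ge0}A_ks^{-k}$ and $y=\sum_{k\ge0}B_ks^{-k}$, with
$A_0^2=B_0^2=\kappa$.

For $k\ge1$, equations (\ref{prod}) express $(1+\rho^{-k})B_0B_k$ and
$(1+\rho^k)A_0A_k$ through coefficients of smaller index. Since $\rho$ is not a
root of unity, $(A_0,B_0)$ determines the formal solution. The solution is
therefore invariant under $s\mapsto e^{2\pi i/m}s$, so $m=1$. All three
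assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:alg}(i) there are at most four algebraic solutions, and for
$\kappa=q^{2N}$ the bijection $T_4^N$ provides four. It remains to show that the
existence of one implies $\kappa\in q^{2\Z}$. We normalize $b$ as in
(\ref{norm}), and use $r$ to assume $\xi\in\{0,1\}$. Note that
$(xy)(\infty)=\pm\kappa$.

If $\xi=0$, then (\ref{qP3}) at $t=0$ gives $(xy)(0)^2=\kappa$. By (iii),
$\kappa^2=q^{2d}\kappa$, as required.

Let $\xi=1$, so that $x\sim At$ and $y\sim B/t$ at $t=0$. The leading terms of
(\ref{qP3}) give
\[
 A(1+A)B^2=q\kappa,\qquad bA^2B^2=q\kappa(b+B).
\]
Hence $B=-b/(1+A)$ and $(xy)(0)=AB=-q\kappa/b$. By (iii) we get
$b^2\in q^{2\Z}$, so $b=q$. Then $\pm\kappa=-q^d\kappa$, which gives $d=0$ and
$(xy)(\infty)=-\kappa$.

The Riccati equation in (\ref{ric1}) reads
$x\overline x=\kappa(1+x/t)/(1+1/(tx))$. By the same recursion as above, it has
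a solution $\tilde x\in\C[[1/t]]$ with constant term $x(\infty)$. The pair
$(\tilde x,-\kappa/\tilde x)$ solves (\ref{qP3}), so it equals $(x,y)$ by (i).

Write $x=u/v$ with coprime polynomials. They have the same degree $n$, and
$v(0)\ne0$. By (\ref{ric1}) there is a polynomial $h$ of degree one such that
\[
 \kappa(u+tv)=h\,\overline u,\qquad tu+v=h\,\overline v .
\]
Then $h$ divides $(1-t^2)u$ and $(1-t^2)v$, and $h(0)=1$. So $h=1\pm t$. The
leading coefficients satisfy $\kappa v_n=\pm q^nu_n$ and $u_n=\pm q^nv_n$, with
the same sign. Therefore $\kappa=q^{2n}$.
\end{proof}

\section{Independence of non-classical solutions}

\subsection{Algebraic and differential relations}

Whenever derivatives occur, we assume that $\cU$ carries a derivation
$\partial$ which commutes with $\sigma$ and restricts to $t\,d/dt$ on $K$. This
holds in the examples of Section~2.1. We write $L^\sigma$ for the fixed field
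of $\sigma$ in $L$, and $L\langle p\rangle$ for the field generated over $L$ by
$p$ and all its derivatives.

\begin{theorem}\label{thm:ind}
For $1\le i\le n$, let $p_i=(x_i,y_i)$ be a non-classical solution of \qP{} with
parameters $(b_i,\kappa_i)$. Assume that for $i\ne j$ no B\"acklund
transformation takes $(b_i,\kappa_i,p_i)$ to $(b_j,\kappa_j,p_j)$. Then
$x_1,y_1,\dots,x_n,y_n$ are algebraically independent over $\C(t)$. Moreover,
the whole family
\[
 \partial^kx_i,\quad \partial^ky_i\qquad(1\le i\le n,\ k\ge0)
\]
is algebraically independent over $\C(t)$, and even over $\cU^\sigma(t)$.
\end{theorem}

\begin{corollary}\label{cor:gen}
If $b^2\notin q^{2\Z}$ and $\kappa^2\notin q^{2\Z}$, then the conclusions of
Theorem~\ref{thm:ind} hold for any distinct solutions of (\ref{qP3}).
\end{corollary}

Indeed, there are then no classical solutions, by Theorems~\ref{thm:ric}
and~\ref{thm:alg}. Moreover, a B\"acklund transformation preserving the
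parameters is the identity, by Lemma~\ref{lem:iso} below.

\begin{remark}
For every $(A,B)$ with $A^2B^2=\kappa$, equation (\ref{qP3}) has a unique
solution in $\C[[t]]$ with constant terms $(A,B)$. This is because the linear
system for the coefficients of $t^k$ in $x/A$ and $y/B$ has determinant
$(1+q^k)(1+q^{-k})-4\neq0$. Corollary~\ref{cor:gen} applies to all these series
at once. Some condition on $\kappa$ is needed there, since for $\kappa=\pm1$ both
$(x,y)$ and $(1/x,1/y)$ are solutions.
\end{remark}

We deduce Theorem~\ref{thm:ind} from two propositions.

\begin{proposition}\label{prop:pair}
Let $L$ be an algebraically closed difference field, and let $p$, $p'$ be
solutions with parameters $(b,\kappa)$, $(b',\kappa')$. Suppose that $L(p)$,
$L(p')$ and $L(p,p')$ all have transcendence degree two over $L$. Then a
B\"acklund transformation takes $(b,\kappa,p)$ to $(b',\kappa',p')$.
\end{proposition}

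\begin{proposition}\label{prop:jet}
Let $L$ be a $\partial$-stable difference field with $L^\sigma=\C$, and let
$p=(x,y)$ be a solution with $\td(p/L)=2$. Then the $\partial^kx$,
$\partial^ky$ $(k\ge0)$ are algebraically independent over $L$, and
$L\langle p\rangle^\sigma=\C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Suppose that the first assertion fails, and let $p_1,\dots,p_m$ be a minimal
dependent subfamily. Then $m\ge2$. Let $L$ be the algebraic closure of
$K(p_3,\dots,p_m)$. By minimality $\td(p_1/L)=\td(p_2/L)=2$, and by
Theorem~\ref{thm:ric}, $p_2$ is algebraic over $L(p_1)$.
Proposition~\ref{prop:pair} now contradicts the hypothesis.

Next put $L_i=K\langle p_1,\dots,p_{i-1}\rangle$. Differentiating (\ref{qP3})
shows that, for $k\ge1$, the vector $\partial^kp_j$ satisfies an inhomogeneous
linear system over the field of the lower derivatives. Its matrix is the
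Jacobian of $T_1$, which is invertible. Applying Corollary~\ref{cor:irr}
repeatedly, starting from $K(p_1,\dots,p_{i-1})$, we get $\td(p_i/L_i)=2$.

By induction on $i$, Proposition~\ref{prop:jet} then gives the independence
over $K$, together with $L_{n+1}^\sigma=\C$. Finally, a difference field is
linearly disjoint from $\cU^\sigma$ over its own fixed field. This gives the
independence over $\cU^\sigma(t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pair}}

We use three lemmas, which are proved in Appendix~A. All surfaces are over $L$.

\begin{lemma}\label{lem:cover}
Assume (\ref{norm}). If $\kappa\ne q$, then $U$ has no nontrivial connected
finite \'etale cover. If $\kappa=q$, it has exactly one, given by
$\sqrt{x(xy+ty+b)}$. The corresponding double cover of $X$ is branched along
$R_\beta+D_0^++D_1^++D_2^+$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $S$ be a smooth projective rational surface with an anticanonical triangle
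$B$ of $(-2)$-curves, such that $\cO(B)|_B$ has infinite order. An automorphism
of $S$ which fixes $B$ pointwise is the identity.
\end{lemma}

\begin{lemma}\label{lem:iso}
Every isomorphism $X(b,\kappa)\to X(b',\kappa')$ is a B\"acklund transformation.
If $\kappa^2\notin q^{2\Z}$, then $X(b,\kappa)$ has no nontrivial automorphism.
\end{lemma}

Normalize both sets of parameters, and let $X$, $X'$ be the two surfaces. The
field $M=L(p,p')$ is a finite extension of $L(p)\cong L(X)$, and $\sigma|_M$
extends $T$. The branch locus of $M$ in $X$ is $T$-invariant, and it is a
divisor by purity. By Proposition~\ref{prop:curves} it lies in $D\cup R$. So
Lemma~\ref{lem:cover} leaves two possibilities. In each we construct a smooth
projective model $S$ of $M$, on which $T$ acts, with an anticanonical cycle $B$.

If $M=L(p)$, we take $(S,B)=(X,D)$.

Otherwise $\kappa=q$ and $M=L(p)\bigl(\sqrt{x(xy+ty+b)}\bigr)$. This field is
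rational, since $y$ is a rational function of $x$ and the square root. The
double cover $\hat X\to X$ is smooth, being branched along four disjoint
$(-2)$-curves. Their preimages are disjoint $(-1)$-curves permuted by $T$, and
we contract them to obtain $S$. The preimage of each $D_i^-$ is a $(-4)$-curve
meeting two of the contracted curves. These three curves therefore become a
triangle $B$ of $(-2)$-curves, and $\omega$ has divisor $-B$ on $S$. The
pull-backs of $B$ and $D$ to $\hat X$ coincide, so $\cO(B)|_B$ also has
monodromy $q^2$. The covering involution $\iota$ acts on each side of $B$ as
the unique nontrivial involution fixing its two vertices.

In both cases $B$ is the only effective anticanonical divisor of $S$. By
Proposition~\ref{prop:curves} and the projection formula, $K_S\cdot\Gamma=0$ for
every periodic curve $\Gamma\subset S$. Let $(S',B')$ be the model of $M$ obtained
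in the same way from $X'$, and let $g:S\dashrightarrow S'$ be the resulting
birational map. It commutes with $T$.

We show that $g$ is an isomorphism, by the usual argument for the uniqueness
of minimal models. Suppose that $g$ is not a morphism, and resolve it by a
shortest sequence of blow-ups $W\to S$. The last exceptional curve $e$ is
mapped birationally onto a curve $\Gamma\subset S'$, which $g^{-1}$ contracts. The
curves contracted by $g^{-1}$ are finite in number and permuted by $T$, so
$\Gamma$ is periodic. Now $K_W$ is the pull-back of $K_{S'}$ plus an effective
divisor not containing $e$. Hence
\[
 -1=K_W\cdot e\ge K_{S'}\cdot\Gamma=0,
\]
which is absurd. The same argument applies to $g^{-1}$.

Thus $g$ identifies $(S,B)$ with $(S',B')$, and the two cycles are both
triangles or both hexagons. Suppose they are triangles. Then $\iota\iota'$ fixes
$B$ pointwise, so $\iota=\iota'$ by Lemma~\ref{lem:rigid}. Hence $L(p)=L(p')=M$,
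contrary to $[M:L(p)]=2$. So they are hexagons, and $g$ is an isomorphism
$X\to X'$ with $g(p)=p'$. Lemma~\ref{lem:iso} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:jet}}

The proof rests on the absence of three kinds of invariant structure.

\begin{proposition}\label{prop:struct}
Let $L$ be a $\partial$-stable difference field, and put $F=L(X)$.
\begin{enumerate}
\itemsep0mm
\item[\rm(a)] For $m\ge1$, there is no $T$-invariant line in
 $\Sym^m\Omega_{F/L}$.
\item[\rm(b)] No derivation of $F$ extending $\partial|_L$ commutes with $T$.
\item[\rm(c)] There is no $T$-invariant connection on $\Omega_{F/L}$ relative
 to $L$.
\end{enumerate}
\end{proposition}

We postpone its proof to Section~4.4, and identify $(L(p),\sigma)$ with $(F,T)$.
We have $F^\sigma=\C$, because a constant $c\in F\setminus L$ would give
$\td(p/L(c))=1$, contrary to Corollary~\ref{cor:irr}.

\emph{The equation for jets.} Fix $k\ge2$ and write $\zeta=(\zeta_1,\zeta_2)$. Let
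$\cG$ be the linear algebraic group of $k$-jets at the origin of maps
\[
 (\varepsilon,\zeta)\mapsto(\varepsilon,\phi(\varepsilon,\zeta)),\qquad
 \phi(0,0)=0,\qquad \det(\partial\phi/\partial\zeta)=1 .
\]
It acts on the $2k$-dimensional affine space $J$ of $k$-jets of curves
$\zeta(\varepsilon)$ with $\zeta(0)=0$. Write $T_1(x)=\Phi_1(t,x,y)$ and
$T_1(y)=\Phi_2(t,x,y)$. Since $T_1$ preserves $\omega$, the formulas
\[
 \phi_i=\log\frac{\Phi_i(te^\varepsilon,xe^{\zeta_1},ye^{\zeta_2})}{\Phi_i(t,x,y)}
 \qquad(i=1,2)
\]
define an element $A\in\cG(F)$. By Taylor's formula, the jet
\[
 \zeta_p=\sum_{j=1}^k\frac{\varepsilon^j}{j!}\,
 \partial^{j-1}\Bigl(\frac{\partial x}{x},\frac{\partial y}{y}\Bigr)\in J(\cU)
\]
satisfies $\sigma(\zeta_p)=A\zeta_p$. Its coordinates generate over $F$ the same
field as the derivatives of $p$ up to order $k$.

Define an automorphism $\tau$ of $F[J]$ by $\tau(P)=P^\sigma\circ A$, where
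$\sigma$ acts on the coefficients. Then $\sigma(P(\zeta_p))=\tau(P)(\zeta_p)$. We
shall prove that
\begin{equation}\label{simple}
 \text{the only ideals $I\subset F[J]$ with $\tau(I)=I$ are $0$ and $F[J]$.}
\end{equation}
This suffices. It shows that the ideal of relations of $\zeta_p$ is zero. Also,
if a nonzero fraction $P/P'$ in lowest terms is fixed by $\tau$, then the ideals
$(P)$ and $(P')$ are $\tau$-invariant, and so $P/P'\in F^\sigma=\C$.

\emph{The Galois group.} Since $F^\sigma=\C$, the Picard--Vessiot theory of
\cite[Chapter~1]{vdPS} applies. The quotient of $F[\cG]$ by a maximal difference
ideal is a Picard--Vessiot ring $\mathcal R$, with a fundamental solution
$Z\in\cG(\mathcal R)$ of $\sigma(Z)=AZ$. The Galois group is a closed subgroup
$G\subset\cG(\C)$, acting by $Z\mapsto Zg$, and $\mathcal R^G=F$. We use two
standard consequences.
\begin{itemize}
\itemsep0mm
\item If $G$ fixes a point $v$ of an affine $\cG$-variety, then $Zv$ is an
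 $F$-point, and $\sigma(Zv)=A(Zv)$.
\item For a rational representation $V$ of $\cG$, the $G$-stable subspaces
 $V_0\subset V$ correspond bijectively to the subspaces $W\subset F\otimes V$
 with $\sigma(W)=AW$, through $\mathcal R\otimes_FW=Z(\mathcal R\otimes V_0)$.
\end{itemize}
Applied to $V=\C[J]$, the second shows that $\tau$-invariant ideals correspond
to $G$-stable ideals of $\C[J]$. So (\ref{simple}) follows once we show that
$G$ is transitive on $J$.

The map $\cG\to SL_2$ given by $(\partial\phi/\partial\zeta)(0,0)$ has unipotent
kernel. A proper closed subgroup of $SL_2$ has a finite orbit on $\PP^1$, so it
preserves a line of binary forms of some degree $m\ge1$. If the image of $G$
were proper, we would get a $T$-invariant line of forms in $dx/x$, $dy/y$,
contrary to (a). Hence $G$ maps onto $SL_2$ and is connected. By the conjugacy
of Levi subgroups, we may change $Z$ so that $G$ contains the group $SL_2$ of
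linear maps of $\zeta$.

Let $\mathsf S_m$ be the space of Hamiltonian vector fields of binary forms of
degree $m$ in $\zeta$. The Lie algebra of $\cG$ is the sum of the
$\varepsilon^j\mathsf S_m$ with $m\ge1$ and $2\le j+m\le k+1$. The $\mathsf S_m$ are
pairwise non-isomorphic irreducible $SL_2$-modules. Therefore
\[
 \operatorname{Lie}G=\bigoplus_{m\ge1}V_m\otimes\mathsf S_m,\qquad
 V_m\subset\C[\varepsilon]/(\varepsilon^{k+2-m}),\qquad V_1\subset(\varepsilon).
\]

Suppose that $V_1\subset(\varepsilon^2)$. Then $G$ fixes the zero $1$-jet of a
curve, so there is a $1$-jet $\zeta=\varepsilon(h_1,h_2)$ over $F$ with
$\sigma(\zeta)=A\zeta$. The derivation of $F$ which extends $\partial|_L$ and sends
$(x,y)$ to $(h_1x,h_2y)$ then commutes with $T$, contrary to (b). So $V_1$
contains an element $u=\varepsilon+\cdots$.

Suppose that $V_3\subset(\varepsilon)$. The group $\cG$ acts on Christoffel symbols
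at $\zeta=0$ through the $2$-jet of $\phi(0,\cdot)$, and $G$ then fixes the zero
symbols. We obtain Christoffel symbols over $F$, in the coordinates
$(\log x,\log y)$, which define a $T$-invariant connection. This contradicts (c).
So $V_3$ contains an element $v=1+\cdots$.

Since $[\mathsf S_1,\mathsf S_3]=\mathsf S_2$ and
$[\mathsf S_1,\mathsf S_2]=\mathsf S_1$, we get $uv\in V_2$ and $u(uv)^j\in V_1$ for
all $j\ge0$. Thus $V_1=(\varepsilon)$. This says that $G$ contains all
translations of $J$, so it is transitive. \qed

\subsection{Proof of Proposition~\ref{prop:struct}}

We may assume that $L$ is algebraically closed and that (\ref{norm}) holds.
Then $E_0^-$ is disjoint from $R$, because
$E_0^-\cdot\alpha_2=E_0^-\cdot\beta=0$.

Put $\cE=\Omega^1_X(\log D)$. The form $\omega$ trivializes $\det\cE$, so
$\cE\cong\cE^\vee$. A $(-1)$-curve $E$ meets $D$ transversally in one point, and
restriction of forms gives an exact sequence
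\begin{equation}\label{seqE}
 0\to\cO_E(1)\to\cE|_E\to\Omega^1_E(\log(E\cap D))=\cO_E(-1)\to0 .
\end{equation}
We first describe $\cE$ along $D$.

\begin{lemma}\label{lem:flat}
The bundle $\cE$ is trivial on each $\Delta_j$. Taking residues along
$\Delta_{j-1},\Delta_j,\Delta_{j+1}$ identifies $H^0(\Delta_j,\cE)$ with the space
of three-term arithmetic progressions. The monodromy $\mu$ of $\cE|_D$ around
the hexagon is unipotent and nontrivial. Its fixed line is spanned by the
section $\eta$ whose residues all equal $1$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $D_0^-$. Near this curve the forms
$d\log x$ and $d\log\bigl(y/(1+tx)\bigr)$ are sections of $\cE$ with wedge product
$\omega$, so they are a frame. Their residues along $D_1^+,D_0^-,D_2^+$ are
$(1,0,-1)$ and $(0,1,2)$. The fibre of $\cE$ at a node is identified with $L^2$
by the two residues. Continuing a section around the hexagon therefore
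continues an arithmetic progression, and $\mu$ is the shift by six places.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $\mathcal V$ be a tensor power of $\cE$. A rational section of a
$\mathcal V$-torsor on $X$ which is regular on $U$ is regular on $X\setminus R$.
\end{lemma}

\begin{proof}
Let $m_j\ge0$ be its order of pole along $\Delta_j$, and put
$P=\sum m_j\Delta_j$. If $m_j>0$, the leading term is a nonzero section of
$\mathcal V(P)|_{\Delta_j}$. As $\mathcal V|_{\Delta_j}$ is trivial, this gives
$P\cdot\Delta_j\ge0$. The same inequality is clear if $m_j=0$. Since $P\cdot D=0$,
all these numbers vanish, and so $P=mD$.

If $m>0$, the leading term is a nonzero section of $\mathcal V(mD)|_D$. But the
monodromy of this bundle is $q^{2m}$ times a unipotent matrix, and has no
nonzero fixed vector. Hence $m=0$.
\end{proof}

\emph{Proof of} (a). An invariant line defines a saturated line subsheaf
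$\mathcal N\subset\Sym^m\cE$, whose class $\lambda$ is fixed by $T^*$. The
inclusion vanishes at only finitely many points. As in
Proposition~\ref{prop:curves}, $\lambda\cdot\delta=0$. On each $\Delta_j$ we have a
nonzero map from $\mathcal N$ to a trivial bundle, so $\lambda\cdot\Delta_j\le0$.
Hence $\lambda\in Q$, and $\mathcal N|_D$ is the subbundle given by an eigenline
of $\Sym^m\mu$. The only eigenline is spanned by $\eta^m$.

This has two consequences. First, $\chi(\lambda)=1$. By (\ref{period}) we can
therefore write $\lambda=n\delta+l\alpha_2+k\beta$. Second, for any $(-1)$-curve
$E$, the map $\mathcal N|_E\to\cO_E(-m)$ induced by (\ref{seqE}) is nonzero at
$E\cap D$, because $\eta$ has residue $1$. Thus
\begin{equation}\label{neg}
 \lambda\cdot E\le-m<0\qquad\text{for every $(-1)$-curve $E$.}
\end{equation}

If $b^2\notin q^{2\Z}$, take for $E$ the pull-back of $E_0^-$ by $T_2^\nu$. By
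(\ref{action}), $\lambda\cdot E=n+l\nu$. Since $\nu\in\Z$ is arbitrary,
(\ref{neg}) gives $l=0$. If instead $b=q$, then $\chi(\alpha_2)=1$. In both cases
$\chi(l\alpha_2)=1$. Using $T_4^N$ in the same way, we find $\chi(k\beta)=1$.
Therefore $q^{2n}=\chi(\lambda)=1$. So $\lambda\cdot E_0^-=n=0$, which contradicts
(\ref{neg}).

\medskip
\emph{Proof of} (b). Let $\tilde\partial$ be such a derivation. The derivations
of $\cO_X$ which extend $\partial|_L$ and preserve the ideal of $D$ form a torsor
under $\cE^\vee$, and $\tilde\partial$ is a rational section of it. Its polar
divisor is $T$-invariant. By Proposition~\ref{prop:curves} and
Lemma~\ref{lem:pole}, $\tilde\partial$ is regular on $X\setminus R$.

The function $\tilde\partial f_i/f_i$ is then regular along the complete curve
$D_i^-$, so it takes a constant value $c_i\in L$ there. From (\ref{qP3}), $T_1$
maps $D_0^-\to D_2^-\to D_1^-\to D_0^-$, with
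\[
 T(f_2)|_{D_0^-}=\frac{b}{qt}f_0,\qquad T(f_1)|_{D_2^-}=\frac1t f_2,\qquad
 T(f_0)|_{D_1^-}=\frac{b}{qt^2}f_1 .
\]
Since $\tilde\partial$ commutes with $T$, we get $\sigma(c_2)=c_0-1$,
$\sigma(c_1)=c_2-1$ and $\sigma(c_0)=c_1-2$. Hence $\sigma^3(c_0)=c_0-4$.

On the other hand, applying $\tilde\partial$ to local equations of $E_0^-$ defines
a section of the normal bundle of this curve. That bundle has degree $-1$, so
the section is zero. Thus $\tilde\partial$ preserves the ideal of the point
$E_0^-\cap D_0^-$, which is $x=-1/t$. This gives $c_0=-1$, a contradiction.

\medskip
\emph{Proof of} (c). Let $\nabla$ be an invariant connection. Logarithmic
connections on $\cE$ form a torsor under $\cE^{\otimes3}$. As in (b), $\nabla$ is
therefore a logarithmic connection on $X\setminus R$. The trace-free part of its
curvature is an invariant element of $\Sym^2\Omega_{F/L}$, so it vanishes by (a).

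Unroll $D$ into an infinite chain $(\Delta_j)_{j\in\Z}$ with $\Delta_0=D_0^-$, and
trivialize $\cE$ on this chain. The residues of $\nabla$ become constant matrices
$N_j$, with $N_6=\mu N_0\mu^{-1}$ for a suitable orientation. They have three
properties.
\begin{itemize}
\itemsep0mm
\item The $N_j$ form an arithmetic progression. Indeed, in a frame as in the
 proof of Lemma~\ref{lem:flat}, the entries of the connection matrix restrict
 to elements of $H^0(\Delta_j,\cE)$.
\item $N_0$ and $N_1$ commute. Their commutator is trace-free, and up to sign it
 is the value of the curvature at the node $\Delta_0\cap\Delta_1$.
\item $N_0$ has eigenvalues $\pm1$. To see this, restrict $\nabla$ to $E=E_0^-$.
 The subbundle $\cO_E(1)$ in (\ref{seqE}) is preserved, since its second
 fundamental form is a map $\cO_E(1)\to\cO_E(-2)$. By the residue theorem, the
 residues on the subbundle and the quotient are $-1$ and $1$.
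\end{itemize}
It follows that $\mu N_0\mu^{-1}=N_0+6(N_1-N_0)$ commutes with $N_0$. So $\mu$
permutes the two eigenlines of $N_0$, and $\mu^2$ is diagonalizable. This
contradicts Lemma~\ref{lem:flat}. \qed

\appendix

\section{Coverings and isomorphisms of the surfaces}

Here we supply the three lemmas of Section~4.2, which are all that remains of
the proof of Theorem~\ref{thm:ind}.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The surface $U$ is defined over $\mathbb Q(q,b,\kappa,t)$, which embeds in $\C$.
Finite \'etale covers are unchanged by extensions of algebraically closed
fields of characteristic zero, so we may argue topologically. For a Zariski
open $V\subset U$, the map $\pi_1(V)\to\pi_1(U)$ is onto. It kills a small loop
around a general point of any $E_i^\pm$.

Let $\kappa\neq q$. In the coordinates $(f_1,f_2)$ take
\[
 V=\C^\times\times(\PP^1\setminus\{0,-1,\infty\}).
\]
Its fundamental group is generated by a central loop $\gamma$ in the first
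factor and loops $g_0$, $g_\infty$ in the second. Up to conjugacy, the loops
around $E_1^-$, $E_1^+$, $E_0^+$ are $g_0$, $g_\infty$, $g_0\gamma^{-1}$. Hence
$\pi_1(U)$ is trivial.

Let $\kappa=q$. In the coordinates $v=xy$ and $u=-ty/(xy+b)$ take
\[
 V=\{v\ne0,-b,\infty\}\times\{u\ne0,1,\infty\}.
\]
This set lies in the torus and avoids $R_\beta$. It also avoids $R_\alpha$ when
$b=q$. Its fundamental group is the product of
$\langle g_0,g_{-b},g_\infty\mid g_0g_{-b}g_\infty=1\rangle$ and the free group on
loops $h_0$, $h_1$ around $u=0,1$. The simple zeros and poles along four of the
exceptional curves, and the corresponding loops up to conjugacy, are:
\[
\begin{array}{c|cccc}
 &E_0^-&E_1^-&E_1^+&E_2^+\\ \hline
 v&0&\infty&0&-b\\
 u&0&0&1&\text{non-constant}\\
 \text{loop}&g_0h_0&g_\infty h_0&g_0h_1&g_{-b}
\end{array}
\]
In $\pi_1(U)$ we get $g_0=g_\infty=h_0^{-1}=h_1^{-1}$ and $g_0^2=1$. So this group
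has order at most two.

Finally, $x(xy+ty+b)$ has order $1$ on $R_\beta$, orders $-1,1,-1$ on
$D_0^+,D_1^+,D_2^+$, and orders $0,-2,0$ on $D_0^-,D_1^-,D_2^-$. Its order on
$E_i^+$ is one more than on $D_i^+$, and its order on $E_i^-$ equals that on
$D_i^-$. It has no other zeros or poles. Its square root therefore defines a
connected \'etale double cover of $U$, with the stated branch divisor in $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $g$ be the automorphism, and let $\Lambda$ be the kernel of
$\Pic S\to\Pic B$. It is orthogonal to $B$ and contains no nonzero multiple of
$B$. Since $B^2=0$, the Hodge index theorem shows that $\Lambda$ is negative
definite. So $g^*$ has finite order on $\Lambda$. For every class $\lambda$ we have
$g^*\lambda-\lambda\in\Lambda$, so $g^*$ is trivial on $\Lambda^\perp$. Hence a power
of $g$ acts trivially on $\Pic S$.

The automorphisms acting trivially on $\Pic S$ form a linear algebraic group,
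and we claim that it is finite. A regular vector field on $S$ is tangent to the
components of $B$, as these are negative curves. Contracting it with the
$2$-form of divisor $-B$ gives a section of $\Omega^1_S(\log B)$. The residues of
this section yield a linear relation among the classes of the components of
$B$. These classes are independent, since the kernel of their intersection
matrix is spanned by the nonzero class $B$. So the section is a regular
$1$-form on a rational surface, and vanishes. This proves the claim.

Thus $g$ has finite order. Its differential at a vertex of $B$ is the identity,
so $g$ is the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Normalize both sets of parameters, and let $g:X\to X'$ be the isomorphism. It
maps $D$ to $D'$. Hence $g^*$ is an isometry of $Q$ fixing $\delta$, and
$\chi\circ g^*=(\chi')^{\pm1}$. Evaluating at $\delta$ shows that the sign is $+$,
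since $q^4\ne1$. By (\ref{form}), $g^*$ preserves each of the sets
$\{\pm\alpha_i+n\delta\}$ and $\{\pm\beta+n\delta\}$. As the period of $\alpha_2$ does
not depend on $t$, we have $g^*\alpha_2=\pm\alpha_2+n\delta$. Comparing periods, we
see that each of $R_\alpha$, $R_\beta$ exists on $X$ if and only if it exists on
$X'$.

\emph{Reduction to $g^*=1$ on $Q$.} If $R_\beta$ exists, then $g^*\beta$ is
effective of period $1$, so $g^*\beta=\beta$. Otherwise we arrange
$g^*\beta=\beta$ by composing $g$ with powers of $T_4$ and $r$.

The class $g^*\alpha_0$ has period $t^2$. So it is $\alpha_0$ or of the form
$-\alpha_1+n'\delta$, and the latter requires $b^2\in q^{2\Z}$. If $R_\alpha$ exists,
then $g^*\alpha_2=\alpha_2$ by effectivity, and $g^*\alpha_0\cdot\alpha_2=1$ excludes
the latter form. If $R_\alpha$ does not exist, then $g^*\alpha_0=\alpha_0$, and hence
$g^*\alpha_2=\alpha_2+n\delta$. We make $n=0$ by composing with a power of $T_2$.

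Now $g^*=1$ on $Q$, so the periods give $\kappa'=\kappa$ and $b'=\pm b$. After
composing with $\theta$ if necessary, $g$ is an automorphism of $X$. If $g$ was an
automorphism from the start and $\kappa^2\notin q^{2\Z}$, then the equality of
periods already forces $g^*\beta=\beta$ and $n=0$, so no composition is needed.

\emph{An automorphism $g$ with $g^*=1$ on $Q$ is the identity.} Let $E$ be one
of the $E_i^\pm$. The class $g^*E-E$ is orthogonal to $Q$. By (\ref{div}), the
quotient of $\Pic X$ by the span of the $\Delta_j$ is torsion free, so $g^*E-E$
lies in this span. The homomorphism
\[
 \lambda\mapsto\sum_j j\,(\lambda\cdot\Delta_j)\in\Z/6\Z
\]
vanishes on every component of $D$. Therefore $g^*E$ and $E$ meet the same
component, and $g^*E-E\in Q\cap Q^\perp=\Z\delta$. Since $(E+n\delta)^2=-1+2n$, we
conclude that $g^*E=E$.

So $g$ preserves every $E_i^\pm$ and every $D_i^\pm$, and it multiplies each $f_i$
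by a constant. As $f_i=-a_i$ on $E_i^+$, these constants are $1$.
\end{proof}

\begin{thebibliography}{99}
\small
\itemsep0mm
\bibitem{BS} Bershtein M and Shchechkin A, Folding transformations for
$q$-Painlev\'e equations, arXiv:2110.15320.

\bibitem{CL} Cantat S and Loray F, Holomorphic dynamics, Painlev\'e VI equation
and character varieties, arXiv:0711.1579.

\bibitem{Cas} Casale G, Le groupo\"ide de Galois de $P_1$ et son
irr\'eductibilit\'e, \emph{Comment. Math. Helv.} \textbf{83} (2008), 471--519.

\bibitem{CD} Casale G and Davy D, Galois groupoid and confluence of difference
equations, arXiv:2006.02675.

\bibitem{EN} Eagles C and Nagloo J, On transformations in the second Painlev\'e
family, arXiv:2611.17179.

\bibitem{HS} Hardouin C and Singer M F, Differential Galois theory of linear
difference equations, \emph{Math. Ann.} \textbf{342} (2008), 333--377.

\bibitem{Kaj} Kajiwara K, On a $q$-difference Painlev\'e III equation: II.
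Rational solutions, \emph{J. Nonlinear Math. Phys.} \textbf{10} (2003), 282--303.

\bibitem{KK} Kajiwara K and Kimura K, On a $q$-difference Painlev\'e III equation:
I. Derivation, symmetry and Riccati type solutions, \emph{J. Nonlinear Math.
Phys.} \textbf{10} (2003), 86--102.

\bibitem{KNT} Kajiwara K, Nakazono N and Tsuda T, Projective reduction of the
discrete Painlev\'e system of type $(A_2+A_1)^{(1)}$, \emph{Int. Math. Res. Not.}
(2011), 930--966.

\bibitem{KNY} Kajiwara K, Noumi M and Yamada Y, A study on the fourth
$q$-Painlev\'e equation, \emph{J. Phys. A} \textbf{34} (2001), 8563--8581.

\bibitem{Mur} Murata Y, Classical solutions of the third Painlev\'e equation,
\emph{Nagoya Math. J.} \textbf{139} (1995), 37--65.

\bibitem{NP} Nagloo J and Pillay A, On the algebraic independence of generic
Painlev\'e transcendents, \emph{Compos. Math.} \textbf{150} (2014), 668--678.

\bibitem{Nak} Nakazono N, Hypergeometric $\tau$ functions of the $q$-Painlev\'e
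systems of type $(A_2+A_1)^{(1)}$, \emph{SIGMA} \textbf{6} (2010), 084.

\bibitem{NN} Nakazono N and Nishioka S, Solutions to a $q$-analog of the
Painlev\'e III equation of type $D_7^{(1)}$, \emph{Funkcial. Ekvac.} \textbf{56}
(2013), 415--439.

\bibitem{KNis} Nishioka K, Algebraic independence of Painlev\'e first
transcendents, \emph{Funkcial. Ekvac.} \textbf{47} (2004), 351--360.

\bibitem{Nis09} Nishioka S, On solutions of $q$-Painlev\'e equation of type
$A_7^{(1)}$, \emph{Funkcial. Ekvac.} \textbf{52} (2009), 41--51.

\bibitem{Nis12} Nishioka S, Irreducibility of $q$-Painlev\'e equation of type
$A_6^{(1)}$ in the sense of order, \emph{J. Difference Equ. Appl.} \textbf{18}
(2012), 313--333.

\bibitem{Nis18} Nishioka S, Differential transcendence of solutions of difference
Riccati equations and Tietze's treatment, \emph{J. Algebra} \textbf{511} (2018),
16--40.

\bibitem{vdPS} van der Put M and Singer M F, \emph{Galois Theory of Difference
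Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{ST} Saito M-H and Terajima H, Nodal curves and Riccati solutions of
Painlev\'e equations, \emph{J. Math. Kyoto Univ.} \textbf{44} (2004), 529--568.

\bibitem{Sak} Sakai H, Rational surfaces associated with affine root systems and
geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} \textbf{220} (2001),
165--229.

\bibitem{UW} Umemura H and Watanabe H, Solutions of the third Painlev\'e equation
I, \emph{Nagoya Math. J.} \textbf{151} (1998), 1--24.
\end{thebibliography}

\end{document}
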